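\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\thesubsection}{\arabic{subsection}}
\numberwithin{equation}{subsection}
\newenvironment{stmt}[1]
 {\par\addvspace{12pt}\refstepcounter{equation}\noindent
  \textbf{(\theequation) #1.}\ \itshape\ignorespaces}
 {\par\addvspace{12pt}}
\newenvironment{rmk}[1]
 {\par\addvspace{12pt}\refstepcounter{equation}\noindent
  \textbf{(\theequation) #1.}\ \ignorespaces}
 {\par\addvspace{12pt}}
\newcommand{\re}[1]{\textbf{(\ref{#1})}}
\newcommand{\pf}{\noindent\emph{Proof}. }
\newcommand{\fp}{\nobreak\quad$\square$\par\addvspace{8pt}}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\Eorb}{E_{\mathrm{orb}}}
\newcommand{\Hc}{H_{\mathrm{cpt}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
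\end{center}

\noindent
{\LARGE\bf Mirror symmetry for dual lattices}\\[6pt]
{\LARGE\bf by counting points}
\bigskip

{\small
\begin{quote}
\noindent\emph{Abstract.}
Thaddeus proved that the orbifold $E$-polynomial of
$((A\otimes\La)\times B)/W$ is unchanged when the lattice $\La$ is
replaced by its dual.  Here $A$ is a connected abelian algebraic group,
$B$ is a smooth variety, and $W$ is a finite group acting on $\La$ and
$B$.  Earlier proofs rest on a duality between the groups of components
of the fixed loci.  We give a proof in which these groups are never
determined.  The duality is replaced by a count of the solutions of two
linear equations.
\end{quote}
}

In 1996 Strominger, Yau and Zaslow \cite{syz} proposed that mirror
partners should be fibered in dual tori.  Four years later, Thaddeus
\cite{t} tested this on the normalized moduli spaces of Higgs bundles on
an elliptic curve and of principal bundles on an abelian surface.  These
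are orbifolds of the form $(A\otimes\La)/W$, where $\La$ is the coweight
lattice of a reductive group and $W$ is its Weyl group.  Dualizing the
fibers brings in the dual lattice $\hat\La$, and with it the Langlands
dual group.  His main theorem, restated as \re{main} below, confirms that
the orbifold Hodge numbers are unaffected.

His proof compares the fixed loci of each $w\in W$ in $A\otimes\La$ and
$A\otimes\hat\La$.  Their identity components are isogenous, and cause no
trouble.  The work lies in the groups of components
\cite[(6.4)--(6.8)]{t}.  These are identified in terms of the torsion in
the cokernel of $w-1$, and shown to be dual to each other, compatibly with
the centralizer of $w$.  A finite Fourier transform then matches their
permutation representations.

The same duality has since been obtained by Niblo, Plymen and Wright
\cite[\S1]{npw} from an explicit pairing, and by Jin and Wang
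\cite[Lemma 5.1]{jw} for any map of lattices.  The closest work to ours is
that of Florentino, Gonz\'alez-Prieto and Zamora \cite{fgz}, who reprove
the theorem for character varieties of free abelian groups and for Higgs
bundles on abelian varieties.  They express the polynomial as an explicit
sum over commuting pairs $w,g\in W$, involving the action of $g$ on the
free and torsion parts of the cokernel of $w-1$.  They then compare terms,
using dual homomorphisms of dual groups.

This paper will show that the groups of components need be neither
computed nor paired.  All that matters is \emph{how many} components are
preserved by $g$.  For a suitable integer $n$, these are just the
components containing a solution of
\[
wx=x,\qquad gx=nx,
\]
and each contains equally many.  The gain is that $g-n$, unlike $w-1$, is
always nonsingular, so that $\La/(g-n)\La$ is finite.  The solutions in
$A\otimes\La$ are counted by the kernel of $w-1$ on this finite group, and
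those of the transposed equations in $A\otimes\hat\La$ by its cokernel.
The kernel and cokernel have the same order, and the theorem follows.

Section 1 recalls the definitions.  Section 2 proves the theorem in full
generality and applies it to the moduli spaces.  Section 3 comments on the
method.
\smallskip

\noindent\emph{Notation.}
We work over $\C$, write abelian groups additively, and take tensor
products over $\Z$.  The identity component of an algebraic group $Y$ is
$Y_0$.  An \emph{isogeny} is a homomorphism of connected algebraic groups
with bijective derivative.  It is surjective with finite kernel, and the
order of the kernel, its \emph{degree}, is multiplicative under
composition.
\smallskip

\noindent\emph{Acknowledgements.}
Lemma \re{iso} is the easy part of the argument of Thaddeus
\cite[(6.2), (6.3)]{t}, and is reproved here for completeness.  Comparing
one pair $w,g$ at a time follows \cite{fgz}.  The count is modelled on
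ideas of Lang \cite{l} and Deligne--Lusztig \cite{dl}, as explained in
\re{frob}.

\subsection{Background on orbifold \boldmath$E$-polynomials}

The compactly supported cohomology $\Hc^k(Z,\C)$ of a variety $Z$ has a
mixed Hodge structure \cite{d,ps}; let $H^{p,q;k}(Z)$ be its graded piece
of type $(p,q)$.  We need only formal properties of these pieces.  They
are compatible with the K\"unneth isomorphism and functorial for proper
morphisms, and a proper morphism inducing an isomorphism on $\Hc^k$ does
so on each piece.  For an automorphism $g$ of $Z$, put
\[
E(Z;g)=\sum_{p,q,k}(-1)^k\tr\bigl(g^*\,|\,H^{p,q;k}(Z)\bigr)\,u^pv^q .
\]

Let a finite group $W$ act on a smooth variety $X$, and let $Z$ be a
component of the fixed locus $X^w$ of some $w\in W$.  Write the
eigenvalues of $w$ on $T_xX$, for $x\in Z$, as $e^{2\pi i\alpha_j}$ with
$0\le\alpha_j<1$.  The \emph{fermionic shift} is $F(w,Z)=\sum_j\alpha_j$.
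For $g$ in the centralizer $C(w)$, call $Z$ \emph{stable} if $gZ=Z$, and
put
\[
S_X(w,g)=\sum_{Z\text{ stable}}E(Z;g)\,(uv)^{F(w,Z)} .
\]
The \emph{orbifold $E$-polynomial} \cite{bd,t} is the sum over conjugacy
classes
\[
\Eorb(X/W)=\sum_{\{w\}}\frac1{|C(w)|}\sum_{g\in C(w)}S_X(w,g).
\]
This agrees with the definition in \cite[\S5]{t}, which averages the
traces of $g$ on the cohomology of all of $X^w$, because components moved
by $g$ contribute nothing to a trace.  There the shifts are taken to be
integers independent of $Z$, but we shall not need this.

A stable component of a product is a product of stable components, and the
shifts add.  So the K\"unneth formula gives
\begin{equation}\label{prod}
S_{X\times B}(w,g)=S_X(w,g)\,S_B(w,g).
\end{equation}

\subsection{Agreement of the polynomials for dual lattices}

Here is the theorem of Thaddeus \cite[(6.1)]{t}.

\begin{stmt}{Theorem}\label{main}
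Suppose that a finite group $W$ acts on a smooth variety $B$, and on a
lattice $\La$ preserving a positive definite rational quadratic form.  Let
$\hat\La=\Hom(\La,\Z)$ have the dual action.  Then for every connected
abelian algebraic group $A$,
\[
\Eorb\Bigl(\frac{(A\otimes\La)\times B}{W}\Bigr)
=\Eorb\Bigl(\frac{(A\otimes\hat\La)\times B}{W}\Bigr).
\]
\end{stmt}

Write $P=A\otimes\La$ and $\hat P=A\otimes\hat\La=\Hom(\La,A)$, so that
$g\in W$ acts on $\xi\in\hat P$ by $g\xi=\xi\circ g^{-1}$.  Fix commuting
elements $w,g\in W$.  By \re{prod}, it is enough to show that
$S_P(w,g)=S_{\hat P}(w,g)$.  These are sums over the stable components of
the algebraic groups
\[
Y=P^w,\qquad \hat Y=\hat P^w .
\]
We check first that all of their terms are equal.

\begin{stmt}{Lemma}\label{iso}
There is a $C(w)$-equivariant isogeny $\phi:Y_0\to\hat Y_0$.  Moreover,
all stable components $Z$, whether of $Y$ or of $\hat Y$, have the same
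$F(w,Z)$ and the same $E(Z;g)$.
\end{stmt}

\pf A multiple of the quadratic form defines an equivariant map
$\La\to\hat\La$ which is bijective over $\mathbb Q$.  The induced
homomorphism $P\to\hat P$ identifies the two Lie algebras as
representations of $W$.  Their $w$-invariant parts are the Lie algebras of
$Y_0$ and $\hat Y_0$, so it restricts to the required isogeny $\phi$.
Translation by a fixed point commutes with $w$, so every shift can be
computed on the Lie algebra.  Hence the shifts all agree.

Since $Y_0$ is path connected, its translations are properly homotopic to
the identity, and act trivially on $\Hc^*(Y_0,\C)$.  Now $\phi^*$
identifies $\Hc^*(\hat Y_0,\C)$ with the part of $\Hc^*(Y_0,\C)$ invariant
under the finite group of translations $\ker\phi$.  It is therefore an
isomorphism, and $E(Y_0;g)=E(\hat Y_0;g)$.  Finally, if $Z=z+Y_0$ is
stable, then translation by $-z$ carries the action of $g$ on $Z$ to the
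map $y\mapsto gy+(gz-z)$ on $Y_0$.  This differs from $g$ by a translation
of $Y_0$, so $E(Z;g)=E(Y_0;g)$.  The same holds in $\hat Y$. \fp

The theorem is thus reduced to showing that the two sums have equally many
terms.

\begin{stmt}{Proposition}\label{stable}
The numbers $c$ and $\hat c$ of stable components of $Y$ and $\hat Y$ are
equal.
\end{stmt}

We will deduce this from a count of points.

\begin{stmt}{Lemma}\label{count}
Let $a,b$ be commuting endomorphisms of $\La$ with $\det b\ne0$.  Then
\[
\#\{x\in P\mid ax=bx=0\}
=\#\{\xi\in\hat P\mid \xi\circ a=\xi\circ b=0\}.
\]
\end{stmt}

\pf The group $Q=\La/b\La$ is finite, and $a$ acts on it.  The exponential
map presents $A$ as a vector space modulo a discrete subgroup $\Z^d$.
Hence $P=V/L$, where $V$ is a vector space on which $b$ is invertible and
$L=\La^{\oplus d}$.  The kernel of $b$ on $P$ is $b^{-1}L/L$.  Applying
$b$, which commutes with $a$, identifies this with $L/bL=Q^{\oplus d}$.
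So the left-hand side is $|\ker(a:Q\to Q)|^d$.

The right-hand side is the order of $\Hom(Q/aQ,A)$.  This is $|Q/aQ|^d$,
since $Q/aQ$ is a sum of cyclic groups and $A$ has $k^d$ points killed by
$k$, for each $k\ge1$.  But the kernel and cokernel of $a:Q\to Q$ have the
same order, namely $|Q|/|aQ|$. \fp

\noindent\emph{Proof of Proposition \re{stable}}.
Let $n=1+|Y/Y_0|\,|\hat Y/\hat Y_0|$, so that multiplication by $n$
preserves every component of $Y$ and $\hat Y$.  Since $g$ has finite order
and $n\ge2$, the map $g-n$ has nonzero determinant on $\La$ and on the Lie
algebras of $Y_0$ and $\hat Y_0$.  It is therefore an isogeny of each of
these groups, and its degree $\delta(g)$ is the same on both, because
$\phi\circ(g-n)=(g-n)\circ\phi$.

Thus $g-n$ maps each component $z+Y_0$ of $Y$ onto the component
$(gz-z)+Y_0$, with $\delta(g)$ points in every fiber.  The image contains
$0$ exactly when $z+Y_0$ is stable.  So the equation $gx=nx$ has
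$c\,\delta(g)$ solutions in $Y$.  As $g$ and $g^{-1}$ preserve the same
components, the same reasoning shows that $g^{-1}\xi=n\xi$ has
$\hat c\,\delta(g^{-1})$ solutions in $\hat Y$.  These are the two sides
of Lemma \re{count} for $a=w-1$ and $b=g-n$.  Hence
\[
c\,\delta(g)=\hat c\,\delta(g^{-1}).
\]
Replacing $g$ by $g^{-1}$ gives $c\,\delta(g^{-1})=\hat c\,\delta(g)$.
Add the two equations and cancel $\delta(g)+\delta(g^{-1})>0$ to get
$c=\hat c$.  This proves the proposition, and with it Theorem \re{main}.
\fp

The applications to mirror symmetry now follow as in \cite[\S6]{t}.  Let
$\La$ and $W$ come from a connected reductive group, and let $C$ and $D$
be elliptic curves.  Take $B$ to be a point, and $A$ to be $T^*C$, the
non-trivial extension of $C$ by $\C$, or $\C^\times\times\C^\times$.  The
quotients $(A\otimes\La)/W$ are then the normalized Dolbeault, de Rham and
Betti spaces of \cite[\S4]{t}.  So each has the same $\Eorb$ as its
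counterpart for the Langlands dual group.

For the compact examples of \cite[\S3]{t}, take $(A,B)$ to be
$(D,\,C\otimes\La)$ and then $(C,\,D\otimes\hat\La)$.  This shows that the
quotients by $W$ of
\[
(C\times D)\otimes\La,\qquad
(C\otimes\La)\times(D\otimes\hat\La),\qquad
(C\times D)\otimes\hat\La
\]
share one orbifold $E$-polynomial.  Hyperk\"ahler rotation does not alter
it.  Indeed, the number of stable components is topological.  The term
contributed by each is determined by the Lie algebra as a complex
representation of $W$, since the cohomology of a compact complex torus is
given by its invariant forms.  And this representation is isomorphic to
$\C^2\otimes\La$ in every complex structure of the family.

\subsection{Concluding remarks}

\begin{rmk}{Mixed Hodge numbers}
The signs $(-1)^k$ played no part in the proof.  One may replace them by
$t^k$, and $(uv)^F$ by $(t^2uv)^F$, without any other change.  So the
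compactly supported orbifold mixed Hodge numbers agree in each degree.
This is the refinement stated in \cite{fgz}, here for all $A$ and $B$.

Likewise, as $g$ varies, Proposition \re{stable} says that the permutation
representations of $C(w)$ on the components of $Y$ and $\hat Y$ have the
same character.  They are therefore isomorphic, which recovers
\cite[(6.4)]{t}.  Unlike the Fourier transform, the count does not single
out an isomorphism, but the theorem does not require one.
\end{rmk}

\begin{rmk}{Analogy with finite fields}\label{frob}
On a split torus over a field with $n$ elements, multiplication by $n$ is
the Frobenius map, and $gx=nx$ defines the rational points of a twisted
form.  That every stable component contains equally many solutions is the
counterpart of Lang's theorem \cite{l}.  The two descriptions of the
solutions by means of $\La/b\La$, in Lemma \re{count}, are those used for
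dual tori by Deligne and Lusztig \cite[\S5]{dl}.  These results suggested
the argument, although it uses neither of them.  In particular, $n$ need
not be a prime power, and $A$ need not be a torus.
\end{rmk}

\end{document}
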